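# Semileptonic Decays of Pseudoscalar Mesons: Optimal Bounds from Elastic Form Factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quark-model calculation of $M_1\to M_2\ell\bar\nu$ depends on the form assumed for the meson-quark vertex. We eliminate the vertex in favour of the elastic form factors of the two mesons. This gives bounds on the transition form factor $f_+$ and on the decay rate that contain no coupling, cut-off or quark mass. They hold for a $\gamma_5$ coupling with any light-front vertex function and, given the standard light-front representation of the current, in QCD at large $N_c$. The upper bounds are the best that this representation allows. For a heavy meson of mass $M$ decaying into a light one, $f_+(0)$ is bounded by $1/M$ up to logarithms, whereas current algebra and inclusive sum rules give bounds of order one. With stated assumptions on the elastic form factors we find $|f_+^{B\to\pi}(0)|\le0.49$, against about $0.9$ from the inclusive sum rule.

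## INTRODUCTION

The extraction of quark mixing angles from semileptonic decays requires hadronic form factors, which cannot be calculated perturbatively. Chia [1] described these decays by a quark triangle with constant $\gamma_5$ couplings. The resulting rate contains a parameter $X=g_1g_2\ln(\Lambda^2/M^2)$, which was fitted to each decay and ranges from $0.2$ to $0.5$. Light-front models [2] and contact-interaction models [3] give complete form factors, but only after a vertex or a regulator has been chosen.

In this paper we ask what can be said about the decay for every choice of vertex. The answer is controlled by the transverse distributions of the active quark before and after the decay. These are fixed by the elastic form factors, and a mismatch between them necessarily suppresses the decay.

Several general bounds are already known. Current algebra and the wave-function overlap give $|f_+(0)|\le1$ when exotic states are neglected [4]. The inclusive sum rule of Boyd and Rothstein [5] gives $|f_+^{B\to\pi}(0)|\le1-\bar\Lambda/M_B\approx0.9$, up to radiative and higher power corrections. Dispersive bounds [6] become restrictive once values of the transition form factor itself are supplied. The recent large-$N_c$ bootstrap [7] concerns the elastic pion form factor.

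Our starting points are the overlap representation [8], applied to $B\to\pi$ in [9], and its impact-parameter form [10]. The closest earlier results are the Schwarz inequalities for generalized parton distributions at fixed momentum fraction [11], including those between different hadrons [12]. To our knowledge, the new results here are the bounds in the physical decay region, Eqs. (11), (13) and (23), and the optimal bound in terms of spacelike observables, Eq. (18), with its heavy-mass consequence, Eq. (22).

## SEMI-LEPTONIC DECAY OF MESON

Let $M_i=q_i\bar q$ be pseudoscalar mesons with a common spectator, whose flavour differs from that of every $q_i$. With $t=(P-P')^2$, define

$$\langle M_j(P')|\bar q_j\gamma^\mu q_i|M_i(P)\rangle=f_{ij}(t)(P+P')^\mu+f^-_{ij}(t)(P-P')^\mu. \tag{1}$$

The phases are chosen to make $f_{ij}$ real. Then $f_+=f_{12}$, and $F_i=f_{ii}$ is the elastic form factor of flavour $i$ in $M_i$, with $F_i(0)=1$. For massless leptons,

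$$\Gamma=\frac{\kappa G_F^2|V_{12}|^2}{192\pi^3M_1^3}\int_0^{t_-}dt\,[(t_+-t)(t_--t)]^{3/2}f_+^2(t)=\frac{\kappa G_F^2|V_{12}|^2M_1^5}{768\pi^3}\,\Phi\,\bar f^{\,2}. \tag{2}$$

Here $t_\pm=(M_1\pm M_2)^2$, $\kappa$ is the isospin factor, and $\Phi=1-8r+8r^3-r^4-12r^2\ln r$ with $r=M_2^2/M_1^2$. The quantity $\bar f^{\,2}$ is the phase-space average of $f_+^2$.

### The quark triangle

We first recall the light-front evaluation of the triangle [2]. Take $P'^+=P^+$, so that $t=-\mathbf Q^2$ with $\mathbf Q$ transverse. Let the spectator have mass $m$ and momentum $p$, with $p^+=xP^+$. The active quarks have masses $m_i$ and momenta $p_i$, and we assume $M_i<m_i+m$.

In the plus component of the current, the $p^-$ integral is given by the spectator pole, with $0<x<1$. It leaves the measure $dx\,d^2k/(16\pi^3x)$ and the denominators

$$p_i^2-m_i^2=-\frac{\mathbf k_i^2+\Delta_i}{x},\qquad \Delta_i=xm_i^2+(1-x)m^2-x(1-x)M_i^2, \tag{3}$$

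where $\mathbf k_1=\mathbf k$ and $\mathbf k_2=\mathbf k+x\mathbf Q$.

Since $(\gamma^+)^2=0$, the $p_i$ may be put on shell in the trace. With $A_i=xm_i+(1-x)m$, one then has

$$p_i\cdot p+m_im=\frac{\mathbf k_i^2+A_i^2}{2x(1-x)},\qquad p_1\cdot p_2-m_1m_2=\frac{(\mathbf k_1-\mathbf k_2)^2+(A_1-A_2)^2}{2x^2}.$$

The trace with two $\gamma_5$ vertices is therefore

$$4\left[p_1^+(p_2\cdot p+m_2m)+p_2^+(p_1\cdot p+m_1m)-p^+(p_1\cdot p_2-m_1m_2)\right]=\frac{4P^+}{x}(A_1A_2+\mathbf k_1\cdot\mathbf k_2). \tag{4}$$

Collecting the factors gives

$$f_{12}(-Q^2)=\int_0^1dx\int d^2k\;\psi_2(x,\mathbf k+x\mathbf Q)\cdot\psi_1(x,\mathbf k), \tag{5}$$

$$\psi_i(x,\mathbf k)=\sqrt{\frac{N_c}{8\pi^3}}\;g_i\,\frac{(A_i,\mathbf k)}{\mathbf k^2+\Delta_i}, \tag{6}$$

where $\psi_i$ is a three-component vector.

For constant $g_i$ cut off at $\mathbf k^2=\Lambda^2$, the leading logarithm of Eq. (5) is $N_cg_1g_2\ln\Lambda^2/(8\pi^2)$. The conditions $F_i(0)=1$ set this equal to one. Thus, with normalized meson states, the leading-logarithm approximation of [1] has no free parameter and gives $f_+=1$ for every decay.

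From now on $g_i$ may be any real function of $x$ and $\mathbf k^2$ for which $F_i(0)=1$. Let $\tilde\psi_i(x,\mathbf r)$ be the unitary Fourier transform of $\psi_i$ in $\mathbf k$. For each transverse position $\mathbf b$, let $\Psi_i(\mathbf b)$ be the function $x\mapsto\tilde\psi_i(x,\mathbf b/x)/x$, regarded as a vector in a Hilbert space. Parseval's formula turns Eq. (5) into

$$f_{ij}(-Q^2)=\int d^2b\;e^{i\mathbf Q\cdot\mathbf b}\rho_{ij}(b),\qquad \rho_{ij}(b)=\langle\Psi_j(\mathbf b),\Psi_i(\mathbf b)\rangle. \tag{7}$$

We call Eq. (7) the *overlap form*. It and the usual analyticity in $t$ are the only hypotheses of the general bounds below.

The overlap form extends beyond two-body models. At zero plus-momentum transfer, $\bar q_j\gamma^+q_i$ is a one-body operator $a_j^\dagger a_i-d_i^\dagger d_j$, local in $\mathbf b$, where $a$ and $d$ annihilate quarks and antiquarks [8,10]. If the mesons contain no antiquarks of the active flavours, the second term vanishes. Equation (7) then holds, with $\Psi_i(\mathbf b)$ the amplitude for removing $q_i$ at $\mathbf b$. Any number of gluons may be present.

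This is the situation in QCD at $N_c=\infty$, where a meson contains one quark and one antiquark [13]. For this application we take from the literature the light-front Fock representation of the plus current, without zero-mode terms.

### Bound on the decay rate

The diagonal densities are non-negative, integrate to one, and are determined by the elastic form factors:

$$\rho_i(b)\equiv\rho_{ii}(b)=\int\frac{d^2Q}{(2\pi)^2}\,e^{-i\mathbf Q\cdot\mathbf b}F_i(-Q^2). \tag{8}$$

The Schwarz inequality gives

$$|\rho_{12}(b)|\le\sqrt{\rho_1(b)\rho_2(b)}. \tag{9}$$

Decays take place at $t\ge0$, so Eq. (7) must be continued. Suppose $F_i$ is analytic for $|t|<\mu_i^2$. At large $N_c$, $\mu_i$ is the mass of the lightest $q_i\bar q_i$ vector meson.

Since the Fourier transform of the probability density $\rho_i$ is smooth at the origin, all its moments are finite, and $\langle b^{2n}\rangle_i=4^nn!\,F_i^{(n)}(0)$. Summing the series of the Bessel function $I_0$ by monotone convergence gives

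$$\int d^2b\;\rho_i\,e^{\mathbf a\cdot\mathbf b}=\int d^2b\;\rho_i\,I_0(ab)=F_i(a^2),\qquad a<\mu_i. \tag{10}$$

Put $\bar\mu=(\mu_1+\mu_2)/2$. Our first result is

$$\boxed{\;|f_+(t)|\le \mathcal B(t)\equiv\int d^2b\,\sqrt{\rho_1\rho_2}\;I_0(b\sqrt t),\qquad 0\le t<\bar\mu^2.\;} \tag{11}$$

At $t=0$ the right side is the Bhattacharyya overlap [14] of the two densities.

To prove Eq. (11), choose parallel vectors $\mathbf a_i$ of lengths $a_i=\sqrt t\,\mu_i/\bar\mu<\mu_i$. Their sum has length $2\sqrt t$. Hence

$$\mathcal B(t)=\int d^2b\,\sqrt{\rho_1e^{\mathbf a_1\cdot\mathbf b}}\sqrt{\rho_2e^{\mathbf a_2\cdot\mathbf b}}\le\sqrt{F_1(a_1^2)F_2(a_2^2)}<\infty. \tag{12}$$

For complex $t$ we have $|I_0(b\sqrt t)|\le I_0(b\sqrt{|t|})$. By Eqs. (9) and (12), the integral $\int d^2b\,\rho_{12}I_0(b\sqrt t)$ is therefore analytic for $|t|<\bar\mu^2$. It equals $f_+$ at negative $t$ by Eq. (7), and so it equals $f_+$ throughout the disc. Equation (11) now follows from Eq. (9).

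If $t_-<\bar\mu^2$, replacing $f_+$ by $\mathcal B$ in Eq. (2) bounds the total rate. No smaller bound follows from the overlap form and the $F_i$. Indeed, $\Psi_i=\sqrt{\rho_i}\,\chi$, with $\chi$ a fixed unit vector, reproduces both $F_i$ and gives $f_+=\mathcal B$ at every $t$.

A simpler, weaker form is

$$\bar f^{\,2}\le\tfrac57\,\mathcal B^2(0)+\tfrac27\,\mathcal B^2(t_-). \tag{13}$$

To see this, note that $\mathcal B^2$ has non-negative Taylor coefficients, so it is increasing and lies below its chord. The mean of $t$ with weight $(t_--t)^{3/2}$ is $2t_-/7$, and the decreasing factor $(t_+-t)^{3/2}$ can only lower this mean.

### Pole forms

The bound becomes explicit when $F_i=(1-t/\mu_i^2)^{-n_i}$. Let $\mu_1\ge\mu_2$, $\eta=\mu_1\mu_2/\bar\mu^2$ and $D=1-t/\bar\mu^2$. Then

$$\mathcal B(t)\le\begin{cases}\eta^{3/4}D^{-1},&n_1=n_2=1,\\[2pt] \eta\,D^{-2},&n_1=n_2=2,\\[2pt] \eta\,(\mu_1/\mu_2)^{1/4}D^{-3/2},&n_1=2,\ n_2=1.\end{cases} \tag{14}$$

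For the proof, write $\rho_i=\mu_i^2\phi_{n_i}(\mu_ib)/2\pi$, where $\phi_1(z)=K_0(z)$ and $\phi_2(z)=zK_1(z)/2$. The standard integral representation of $K_\nu$ gives

$$e^z\phi_n(z)=c_n\int_0^\infty du\,e^{-u}\,[u(z+u/2)]^{n-3/2},\qquad c_n>0. \tag{15}$$

It follows that $\sqrt z\,e^z\phi_1$ is concave and increasing, that $e^z\phi_2$ is concave, and that $e^z\phi_2/\sqrt z$ is decreasing.

Set $z_i=\mu_ib$ and $\bar z=\bar\mu b$. A positive concave function $h$ obeys $h(z_1)h(z_2)\le h^2(\bar z)$. This gives the first two inequalities below, and monotonicity gives the third:

$$\begin{aligned}\phi_1(z_1)\phi_1(z_2)&\le\eta^{-1/2}\phi_1^2(\bar z),\\ \phi_2(z_1)\phi_2(z_2)&\le\phi_2^2(\bar z),\\ \phi_2(z_1)\phi_1(z_2)&\le(\mu_1/\mu_2)^{1/2}\phi_2(\bar z)\phi_1(\bar z).\end{aligned} \tag{16}$$

By Eq. (10), $\bar\mu^2\int b\,db\,\phi_n(\bar\mu b)I_0(b\sqrt t)=D^{-n}$. Inserting Eq. (16) into Eq. (11) now proves Eq. (14), with one further Schwarz inequality in the third case.

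### Maximum recoil

At $t=0$ no pole form is needed, and a single number suffices for the parent meson. Let $\beta=4F_1'(0)=\langle b^2\rangle_1$. For any length $\lambda>0$,

$$\mathcal B^2(0)\le\int d^2b\,(\lambda^2+b^2)\rho_1\;\int d^2b\,\frac{\rho_2}{\lambda^2+b^2}. \tag{17}$$

In the second factor we insert the absolutely convergent integral $(\lambda^2+b^2)^{-1}=\int_0^\infty Q\,dQ\,K_0(\lambda Q)J_0(Qb)$. This gives our second result,

$$\boxed{\;f_+^2(0)\le R(\lambda)\equiv(\lambda^2+\beta)\int_0^\infty Q\,dQ\,K_0(\lambda Q)\,F_2(-Q^2).\;} \tag{18}$$

Since $K_0>0$, upper limits on $\beta$ and on the spacelike $F_2$ are sufficient input.

The minimum of $R$ is the exact maximum of $f_+^2(0)$ over all overlap forms with the given $\beta$ and $F_2$. We prove this when $0<\beta<\langle b^2\rangle_2<\infty$ and $\int d^2b\,\rho_2/b^2=\infty$. The last condition holds whenever $\rho_2$ stays above a positive constant near the origin.

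Put $N_n=\int d^2b\,\rho_2(\lambda^2+b^2)^{-n}$, so that $R=(\lambda^2+\beta)N_1$. As $\lambda\to0$, $R$ diverges. As $\lambda\to\infty$, dominated convergence gives $\lambda^2(R-1)\to\beta-\langle b^2\rangle_2<0$. Thus $R$ has a minimum at a finite positive $\lambda$, where $N_1=(\lambda^2+\beta)N_2$. At this $\lambda$ define

$$\Psi_1(\mathbf b)=\frac{\Psi_2(\mathbf b)}{\sqrt{N_2}\,(\lambda^2+b^2)}. \tag{19}$$

This state is normalized and has $\langle b^2\rangle_1=N_1/N_2-\lambda^2=\beta$. It gives $f_+^2(0)=N_1^2/N_2=R$, as claimed.

Now suppose only that $F_2(-Q^2)\le\mu^2/(\mu^2+Q^2)$ for some mass $\mu$. With $\sigma=\mu^2\beta$ and $a=\mu\lambda$, Eq. (18) gives, for every $a>0$,

$$f_+^2(0)\le(a^2+\sigma)S(a),\qquad S(a)=\int_0^\infty\frac{uK_0(u)\,du}{u^2+a^2}. \tag{20}$$

The Mellin transform of $K_0$ gives

$$S(a)=\frac1{8\pi i}\int_{\mathrm{Re}\,\nu=1/2}d\nu\,\frac{\pi\,\Gamma^2(\nu)}{\sin\pi\nu}\left(\frac a2\right)^{-2\nu}.$$

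Summing the triple poles at $\nu=-k$ yields the known series of this Lommel function,

$$S(a)=\frac12\sum_{k\ge0}\frac{(-a^2/4)^k}{(k!)^2}\left[\left(\ln\frac a2-\psi(k+1)\right)^2+\frac{\pi^2}4-\frac{\psi'(k+1)}2\right], \tag{21}$$

where $\psi$ here denotes the digamma function.

For a heavy parent, write $F_1=1-s(w-1)+\cdots$ with $w=1-t/(2M_1^2)$. Then $\beta=2s/M_1^2$. In the heavy-quark limit, $s$ is the slope of the Isgur–Wise function up to radiative logarithms. Choose $a^2=\sigma/|\ln\sigma|$. Since $S(a)\sim\frac12\ln^2a$ at small $a$, the right side of Eq. (20) is $\frac18\sigma\ln^2\sigma\,[1+o(1)]$. Provided $s$ varies at most as a power of $\ln M_1$,

$$|f_+(0)|\le[1+o(1)]\,\sqrt s\;\frac{\mu}{M_1}\ln\frac{M_1}{\mu},\qquad M_1\to\infty. \tag{22}$$

Up to logarithms, this improves on the bounds of [4,5] by a full power of $M_1$. It is compatible with the expected behaviour $M_1^{-3/2}$ [15].

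### A two-sided bound

A third meson supplies a lower bound as well. Let $|\mathbf a|^2=t<\mu_1^2/4$, and consider $U=e^{\mathbf a\cdot\mathbf b}\Psi_1$, with inner products now including the integral over $\mathbf b$. Equation (10) gives $\|U\|^2=F_1(4t)$. The continuation established above gives $\langle\Psi_j,U\rangle=f_{1j}(t)$.

Subtract from $U$ and from $\Psi_3$ their components along the unit vector $\Psi_2$. The Schwarz inequality for the two remainders is

$$\left[f_{13}(t)-f_{23}(0)f_{12}(t)\right]^2\le\left[1-f_{23}^2(0)\right]\left[F_1(4t)-f_{12}^2(t)\right]. \tag{23}$$

With $M_2=K$ and $M_3=\pi$, this limits flavour $SU(3)$ breaking in $D$ and $B$ decays in terms of the $K_{\ell3}$ form factor, to all orders in the quark masses.

### Sea quarks

When antiquarks of the active flavours are present, part of the argument survives in any regularization that preserves positivity. Let $f_>$ be the contribution to $f_+$ from quarks with momentum fraction $y>y_0$. It is the overlap of the amplitudes restricted to $y>y_0$.

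The squared norm of each restricted amplitude is at most $y_0^{-1}\int_0^1dy\,y\,[q_i(y,b)+\bar q_i(y,b)]$, where $q_i$ and $\bar q_i$ are the impact-parameter parton densities in $M_i$. The Fourier transform of this integral is the energy-momentum form factor $\Theta_i$ of flavour $i$. Repeating Eq. (17) gives, at any $N_c$,

$$f_>^2(0)\le\frac{\lambda^2\Theta_1(0)+4\Theta_1'(0)}{y_0^2}\int_0^\infty Q\,dQ\,K_0(\lambda Q)\,\Theta_2(-Q^2). \tag{24}$$

We have not bounded the remainder $f_+-f_>$. The comparison below therefore treats physical mesons in the valence approximation.

## Comparison with Experimental Values

We first evaluate Eq. (20), using three inputs.

1. **Final meson.** We take $\mu=m_\rho$ for the pion and $\mu=m_\phi$ for the strange quark in the kaon. This is supported by the measured pion form factor and by lattice results, which vector dominance describes up to about $5\ \mathrm{GeV}^2$ [16]. Its validity as an upper limit at all $Q^2$ is an assumption.
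2. **$D$ meson.** We use the central value of the lattice charm-quark radius $\langle r^2\rangle_c=0.051(11)\ \mathrm{fm}^2$, from the linear extrapolation in [17], with $\beta=\frac23\langle r^2\rangle_c$.
3. **$B$ meson.** We assume $s\le1.5$. The related slopes measured in $B\to D^{(*)}$ are about $1.1$ [18].

The results are in Table 1, and each can be checked with a few terms of Eq. (21). All four published form factors obey the bounds, and the bounds are ordered in the same way as the form factors. The $B\to\pi$ result is not very sensitive to the inputs: relaxing them to $s\le2$ and $\mu=1$ GeV gives $0.62$, with $a=0.3$.

The lower bounds in Table 1 follow from Eq. (23) at $t=0$. They use only $f_+^{K\to\pi}(0)=0.9698$ [19] and the central $D\to K$ and $B\to K$ values.

We turn to the total rates. Comparing Eq. (2) with the rate formula of [1] gives $\bar f^{\,2}=27X^2K(\varepsilon)/\Phi$, where $K(\varepsilon)$ is the kinematic factor used there. The values of $X$ fitted in [1] then correspond to $\bar f=1.02$, $0.90$, $0.84$, $0.78$ and $0.42$ for $K_L\to\pi$, $D^0\to K$, $D^0\to\pi$, $B^0\to D$ and $B^0\to\pi$, respectively. Their spread measures the departure from the leading-logarithm value $\bar f=1$.

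To illustrate Eqs. (13) and (14), we use monopoles at $m_\rho$ and $m_\phi$ for the light quarks, and dipoles at $m_{J/\psi}$ and $m_\Upsilon$ for the heavy quarks. The dipoles give $\langle r^2\rangle_c=0.049\ \mathrm{fm}^2$ and $s=1.25$, consistent with the inputs above. Table 2 shows that the kaon rate nearly saturates its bound.

For $B\to\pi$ the same choice gives

$$|f_+(t)|\le0.53\,\left[1-t/(5.1175\ \mathrm{GeV})^2\right]^{-3/2}. \tag{25}$$

This lies below the leading term of the inclusive bound [5] up to $t\approx10\ \mathrm{GeV}^2$, and is weaker at larger $t$. It does not bound the total $B\to\pi$ rate, because $t_-=26.4\ \mathrm{GeV}^2$ slightly exceeds $\bar\mu^2$.

## Conclusion

The parameter fitted to each decay in the constant-coupling model can be replaced by bounds built from elastic form factors. Equation (11) bounds the spectrum and the rate, and Eq. (18) bounds the form factor at maximum recoil using spacelike information alone. Both are optimal given the overlap form, and both hold for every vertex function. They show that the suppression of $B\to\pi$ at large recoil is forced by the small transverse spread of the $b$ quark in the $B$ meson.

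These inequalities do not compete in precision with direct lattice determinations. Unlike the inclusive sum rule, they constrain the full form factor only when the sea of the active flavours can be neglected. Extending them to $N_c=3$ requires control of the remainder left by Eq. (24).

**TABLE 1.** Bounds on $|f_+(0)|$ from Eqs. (20) and (23), rounded outwards. Input uncertainties are not included.

| Transition | $\beta$ (GeV$^{-2}$) | $\mu$ (GeV) | $a$ | $S(a)$ | Upper bound | Lower bound | Published value |
|---|---|---|---|---|---|---|---|
| $D\to K$ | 0.873 | 1.019 | 1.2 | 0.3483 | 0.91 | – | 0.745(3) [20] |
| $D\to\pi$ | 0.873 | 0.775 | 0.8 | 0.5826 | 0.83 | 0.56 | 0.630(5) [20] |
| $B\to K$ | 0.1076 | 1.019 | 0.3 | 1.6095 | 0.57 | – | 0.332(12) [21] |
| $B\to\pi$ | 0.1076 | 0.775 | 0.2 | 2.2632 | 0.49 | 0.09 | 0.235(19) [22] |

**TABLE 2.** Bounds from Eqs. (13) and (14) for pole-type elastic form factors. Radiative corrections have not been removed from the last column.

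| Transition | $n_1=n_2$ | $\mu_1,\ \mu_2$ (GeV) | Bound on $f_+(0)$ | Lattice value | Bound on $\bar f$ | $\bar f$ from the rates in [1] |
|---|---|---|---|---|---|---|
| $K\to\pi$ | 1 | 1.019, 0.775 | 0.987 | 0.970(2) [19] | 1.05 | 1.02 |
| $B\to D$ | 2 | 9.460, 3.097 | 0.75 | 0.66(3) [23] | 1.02 | 0.78 |
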